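\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\def\bra#1{\langle #1 |}
\def\ket#1{| #1 \rangle}
\def\brac#1{\langle\!\langle #1 \|}
\def\ketc#1{\| #1 \rangle\!\rangle}
\def\av#1{{\mathbb E}\left[ #1 \right]}
\begin{document}
\baselineskip 0.6cm

\begin{titlepage}
\begin{center}
{\Large \bf The Minimal Support of Interior Operators\\[2mm]
for an Old Black Hole}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 1cm

\begin{abstract}
We determine how many degrees of freedom of an old black hole must be
combined with its early radiation to represent the interior with a given
accuracy. We use Nomura's description in terms of hard modes, soft modes,
and radiation, and include the spread of the mass that evaporation
produces. Optimizing over all subsystems of the soft modes of a given size,
and over all operators, we obtain matching upper and lower bounds on the
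error. The soft modes are not needed at leading order:\ the radiation alone
gives an error of order $1/S$, where $S$ is the black hole entropy. Adding
$o(\sqrt{S})$ soft qubits does not improve even the coefficient of this
error. With of order $\sqrt{S}$ qubits, the coefficient is reduced by a
universal function, which we find in closed form in terms of Jacobi theta
functions. Beyond this scale, the error follows the probability of a large
fluctuation of the horizon area, and it is exponentially small in $S$ only
if the operators act on a finite fraction of the black hole. The optimal
operators are linear on a large space of microstates and obey the algebra
of the effective theory exactly.
\end{abstract}
\end{titlepage}

\section{Introduction}
\label{sec:intro}

A black hole radiates thermally~\cite{Hawking}. If this process is unitary,
then after the Page time~\cite{Page} the modes near the horizon are
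purified by the early radiation, and they cannot also be purified by
independent partners in the interior~\cite{AMPS}. A smooth horizon requires
the partners to be represented on degrees of freedom that already appear in
the distant description~\cite{PR}. One would like to know which of these
degrees of freedom are needed, and how many.

Nomura addressed the first question in Ref.~\cite{N19}, dividing the system
into hard modes, soft modes, and radiation. For a young black hole, he
constructed the partners of the hard modes from the soft modes alone. For
an old black hole, his operators act on all of the soft modes as well as on
the radiation, and he argued that the energy constraint on the black hole
rules out a construction from the radiation alone. Later work refined the
dependence of these operators on the microstate~\cite{LN,N20} and extended
them to dynamical black holes~\cite{CNRW}, retaining the conclusion that
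soft modes must be involved. Entanglement wedge reconstruction, on the
other hand, places a part of the interior in the
radiation~\cite{Penington,AEMM,PSSY}. To our knowledge, neither approach
has given the best attainable accuracy as a function of the number of black
hole degrees of freedom used.

In this paper we compute this function. The new physical ingredient is that
evaporation does not leave the mass sharp. It produces a spread $\sigma$,
and hence a spread $s = \sigma/T_{\rm H}$ of the Bekenstein-Hawking
entropy, which is of order $\sqrt{S}$. Let the interior operators act on
the radiation and on a $q$-dimensional subsystem of the soft modes, chosen
in the best possible way, and let $\epsilon(q)$ be the smallest attainable
probability of not finding the infalling vacuum. For Gaussian mass
fluctuations we prove that
\begin{equation}
  \epsilon(q) = \frac{C}{4 s^2} \bigl[ J(w) + o(1) \bigr]
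  \qquad \mbox{as } \frac{2 \ln q}{s} \to w < \infty,
\label{eq:main-1}
\end{equation}
where $C$ is the heat capacity of the hard modes. The function $J$, given
in Eq.~(\ref{eq:J-explicit}), has $J(0) = 1$ and contains no parameter of
the model. We also prove that, uniformly for $0 \leq \ln q \leq c S$ with a
constant $c > 0$,
\begin{equation}
  \ln \bigl[ s^2 \epsilon(q) \bigr] = -\frac{x_q^2}{2} + O(1 + x_q).
\label{eq:main-2}
\end{equation}
Here, $x_q$ is the number of standard deviations by which the mass must
rise in order to raise the entropy by $2 \ln q$.

These results replace the statement that soft modes must be involved by a
sharp quantitative one. At a fixed mass, the obstruction of Ref.~\cite{N19}
is complete. For an evaporating black hole, it is only an effect of order
$1/S$. What remains of it, however, is expensive to remove:\ any
improvement takes of order $\sqrt{S}$ soft qubits, and an error
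exponentially small in $S$ takes of order $S$.

Section~\ref{sec:framework} sets up the model and defines the error.
Section~\ref{sec:reduction} shows that the optimization over subsystems and
operators reduces to a problem in classical statistics.
Section~\ref{sec:optimal} solves that problem, establishing
Eqs.~(\ref{eq:main-1},~\ref{eq:main-2}), and compares the outcome with
entanglement wedge reconstruction. We discuss implications and limitations
in Section~\ref{sec:concl}.

We consider a Schwarzschild black hole in four dimensions, with
$c = \hbar = 1$ and Planck length $l_{\rm P}$; the letter $c$ is used below
only for constants and coefficients. Energy is the only conserved quantity
that we track. All results are derived within the statistical model of the
next section.

\section{Old Black Hole with a Fluctuating Mass}
\label{sec:framework}

Following Ref.~\cite{N19}, we resolve energies in steps of $\Delta$, a
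fixed multiple of the Hawking temperature $T_{\rm H}$. The hard modes have
orthonormal states $\ket{n}$ with energies $E_n$, not all equal. We keep a
fixed number $d$ of these states. The soft modes of energy $E$ have
orthonormal states $\ket{\psi_{E,i}}$ with $i = 1, \dots, D_E$, where
\begin{equation}
  D_E = \bigl\lceil e^{S_{\rm bh}(E)} \bigr\rceil,
\qquad
  S_{\rm bh}(E) = 4\pi E^2 l_{\rm P}^2.
\end{equation}
A black hole of mass $M$ thus has ${\cal N}_M = \sum_n D_{M-E_n}$ states.
Its radiation has orthonormal states $\ket{\phi_{M,a}}$ with
$a = 1, \dots, e^{S_{\rm rad}(M)}$. Radiation states for different $M$ are
orthogonal, since the total energy is conserved.

We consider $L$ vacuum microstates at each mass, labeled by $A$:
\begin{equation}
  \ket{\Psi_A(M)} = \frac{1}{\sqrt{{\cal N}_M}} \sum_{n,i,a}
    c^A_{Mnia} \ket{n} \ket{\psi_{M-E_n,i}} \ket{\phi_{M,a}}.
\end{equation}
To represent chaotic dynamics, we take the coefficients to be independent
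complex Gaussian variables of mean zero and variance
$e^{-S_{\rm rad}(M)}$. The mirror states and mirror operators of
Refs.~\cite{N19,N20} are
\begin{align}
  \ketc{n;M,A} &= \frac{1}{\sqrt{D_{M-E_n}}} \sum_{i,a}
    c^A_{Mnia} \ket{\psi_{M-E_n,i}} \ket{\phi_{M,a}},
\\
  e_{mn} &= \sum_{M,A} \ketc{m;M,A} \brac{n;M,A}.
\label{eq:canonical}
\end{align}
Every operator of the effective second exterior is a linear combination of
the $e_{mn}$. For example, an annihilation operator is
$\tilde{b}_\gamma = \sum_n \sqrt{n_\gamma}\, e_{n_- n}$, where $n_\gamma$
is the occupation number of mode $\gamma$ and $n_-$ is the state with that
number lowered by one.

An evaporating black hole is in a superposition of masses, with some
distribution $P(M)$. We take
\begin{equation}
  P(M) \propto e^{-(M - \bar{M})^2/2\sigma^2}
  \qquad \mbox{for } |M - \bar{M}| \leq \kappa \bar{M},
\label{eq:P}
\end{equation}
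and zero otherwise, with $0 < \kappa < 1/2$ fixed. From now on
$T_{\rm H}$ is the temperature at $\bar{M}$, and
\begin{equation}
  S = S_{\rm bh}(\bar{M}),
\qquad
  s = \frac{\sigma}{T_{\rm H}}.
\end{equation}
All of $M$, $\bar{M}$, and $E_n$ are multiples of $\Delta$. We take
$S \to \infty$ with $E_n/T_{\rm H}$ fixed and $s^2/S$ lying between two
positive constants.

This scaling is the one found in semiclassical studies of mass
fluctuations~\cite{Bek84,HuRoura,Flanagan}. To recall the estimate, suppose
that the variance of the energy emitted per unit time is $\chi T_{\rm H}$
times its mean, with $\chi$ of order one. Linearizing
$\dot{M} \propto -1/M^2$ gives
$d\sigma^2/d\bar{M} = -4\sigma^2/\bar{M} - \chi T_{\rm H}$. For a black
hole formed with a sharp mass and entropy $S_0$, the solution is
\begin{equation}
  s^2 = \frac{\chi}{2}\, \frac{S_0^2 - S^2}{S}.
\label{eq:s-estimate}
\end{equation}
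This estimate motivates our assumptions but is not used in the derivations.

Finally, we assume that the black hole is old in every branch:
\begin{equation}
  e^{S_{\rm rad}(M)} \geq e^{\gamma_0 S} L\, {\cal N}_M
\label{eq:old}
\end{equation}
for a fixed $\gamma_0 > 0$. This allows $L$ to be exponentially large.

The mirror states of the superposition are
\begin{equation}
  \ketc{n,A} = \sum_M \sqrt{P(M)}\, \ketc{n;M,A},
\end{equation}
and we let $A$ also denote any normalized superposition of the $L$
microstates. These states have a simple form. For each $M$, view the
coefficients as a matrix $G_M$ with row index $a$ and column index
$(A,n,i)$. We use the following bound~\cite[Theorem~II.13]{DS}:\ a real
$k \times l$ matrix with $k \geq l$ and independent Gaussian entries of
mean zero and variance $1/k$ has all its singular values within
$\sqrt{l/k} + t$ of unity, except with probability $2 e^{-k t^2/2}$.
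Writing $G_M = (G_1 + i G_2)/\sqrt{2}$, we see that $G_M$ is the real
matrix $(G_1\; G_2)$ composed with the isometry
$v \mapsto (v, iv)/\sqrt{2}$. Take $k = e^{S_{\rm rad}(M)}$,
$l = 2 L {\cal N}_M$, and $t = \sqrt{l/2k}$. Except with a doubly
exponentially small probability, every $G_M$ is then within
$3 e^{-\gamma_0 S/2}$, in operator norm, of the isometry in its polar
decomposition.

We replace $G_M$ by this isometry, which changes each $\ketc{n,A}$ by at
most $3 e^{-\gamma_0 S/2}$ in norm. Its columns are orthonormal radiation
states labeled by $(n,A,E,i)$, where $E = M - E_n$. We may therefore write
them as $\ket{n,A}_{R_0} \ket{E,i}_{R_1}$, completing the product basis
with ancillary states in the far region if necessary. This gives
\begin{equation}
  \ketc{n,A} = \ket{n,A}_{R_0} \otimes \sum_E \sqrt{\frac{P_n(E)}{D_E}}
    \sum_{i=1}^{D_E} \ket{\psi_{E,i}} \ket{E,i}_{R_1},
\qquad
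  P_n(E) = P(E + E_n).
\label{eq:normal}
\end{equation}
We denote by $K$ the number of values of $E$ that occur for some $n$; it is
$O(S)$.

We now say what it means to use only a part of the soft modes. A {\it split
of dimension $q$} is an isometry
\begin{equation}
  V: {\cal H}_{\rm soft} \to {\cal H}_{\bar{Q}} \otimes {\cal H}_Q,
\qquad
  {\rm dim}\, {\cal H}_Q \leq q.
\end{equation}
This includes every tensor factor of dimension $q$, however complicated,
and it allows for ancillas. We identify states with their images under $V$.
Candidate mirror operators $\hat{e}_{mn}$ act on $Q$ and the radiation,
including any ancillas in the far region, and obey the exact algebra
\begin{equation}
  \hat{e}_{mn}^\dagger = \hat{e}_{nm},
\qquad
  \hat{e}_{mn} \hat{e}_{m'n'} = \delta_{nm'} \hat{e}_{mn'}.
\label{eq:algebra}
\end{equation}
As in Ref.~\cite{N19}, we test them through their matrix elements between
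mirror states,
\begin{equation}
  f_{mn} = {\rm Re}\, \brac{m,A} \hat{e}_{mn} \ketc{n,A},
\end{equation}
which equal unity for the unrestricted operators $e_{mn}$.

These numbers have a direct meaning for an infalling observer. With
$p_n \propto e^{-E_n/T_{\rm H}}$ normalized to unit sum, the projector onto
the infalling vacuum is
$\sum_{m,n} \sqrt{p_m p_n}\, \ket{m}\bra{n} \otimes \hat{e}_{mn}$. In the
state $\sum_n \sqrt{p_n}\, \ket{n} \ketc{n,A}$, the probability of not
finding this vacuum is%
\footnote{The temperature varies among the branches by a fraction of order
 $S^{-1/2}$. We use the weights at the mean mass in this test state, so
 that the unrestricted operators have no error and $\epsilon$ isolates the
 effect of restricting the support. The choice is inessential:\ we will
 optimize every $f_{mn}$ simultaneously, and the $f_{mn}$ do not involve
 the weights.}
\begin{equation}
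  \epsilon = \sum_{m,n} p_m p_n (1 - f_{mn}).
\label{eq:eps}
\end{equation}
We define $\epsilon(q)$ as the infimum, over splits of dimension $q$ and
over operators, of the largest value of $\epsilon$ as $A$ varies. Our lower
bounds will hold even for operators tailored to one microstate, while our
constructions will work for all $A$ at once. The replacement leading to
Eq.~(\ref{eq:normal}) changes each $f_{mn}$ by $O(e^{-\gamma_0 S/2})$. This
is negligible in Eq.~(\ref{eq:main-1}), and also in Eq.~(\ref{eq:main-2})
if $c$ is small enough. We use Eq.~(\ref{eq:normal}) from now on.

Note that the radiation cannot be dispensed with. By
Eq.~(\ref{eq:normal}), any operator on the soft modes alone has
$f_{mn} = 0$ for $m \neq n$. This confirms, for all bounded operators, what
was found in Ref.~\cite{N19} for a particular candidate.

\section{Reduction to a Classical Problem}
\label{sec:reduction}

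The operators fail to the extent that the part left out, $\bar{Q}$, retains
a record of $n$. According to Eq.~(\ref{eq:normal}), the state of the soft
modes is
\begin{equation}
  \sum_E P_n(E)\, \rho_E,
\qquad
  \rho_E = \frac{1}{D_E} \sum_i \ket{\psi_{E,i}} \bra{\psi_{E,i}},
\label{eq:rho-soft}
\end{equation}
so this record is held entirely in the energy $E$. One might try to erase
it by placing the value of $E$ in $Q$, which would take only $O(\ln S)$
qubits. This does not work, because $E$ can also be read from the {\it
rank} of $\rho_E$. In this section we show that the rank is essentially the
only obstacle.

By a {\it readout} we mean a stochastic matrix $W(y|E)$ with finitely many
outputs $y$. We associate with it
\begin{equation}
  W_n(y) = \sum_E W(y|E) P_n(E),
\qquad
  B_{mn}(W) = \sum_y \sqrt{W_m(y) W_n(y)}.
\end{equation}
The following two statements hold for any $P$.

\medskip\noindent
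(I) {\it For every split of dimension $q$ there is a readout, with outputs
among the $K$ energies, such that}
\begin{equation}
  {\rm Prob}(y \leq E \,|\, E) = 1,
\qquad
  {\rm Prob}(y \leq E' \,|\, E) \leq K q^2 \frac{D_{E'}}{D_E},
\label{eq:window}
\end{equation}
{\it and such that $f_{mn} \leq B_{mn}(W)$ for all candidate operators and
all $A$.}

\medskip\noindent
(II) {\it Let $W$ be a readout with $Y$ outputs, and let $r \geq 1$.
Suppose that $D_E/D_{E'} \leq r^2$ whenever $E$ and $E'$ can produce the
same output. Then there are a split of dimension $K Y (r+4)$ and candidate
operators with $f_{mn} = B_{mn}(W)$ for all $m$, $n$, and $A$.}
\medskip

To derive (I), let $\bar{\rho}_E = {\rm Tr}_Q\, V \rho_E V^\dagger$.
Tracing out $Q$ multiplies the rank by at most $q$. Moreover,
$V \rho_E V^\dagger \leq \mathbb{I}/D_E$. Hence
\begin{equation}
  {\rm rank}\, \bar{\rho}_E \leq q D_E,
\qquad
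  \bar{\rho}_E \leq \frac{q}{D_E}\, \mathbb{I}.
\label{eq:rank}
\end{equation}
Let $F_{E'}$ be the projector onto the span of the supports of all
$\bar{\rho}_{E''}$ with $E'' \leq E'$. These projectors are nested, and
${\rm rank}\, F_{E'} \leq K q D_{E'}$. Their successive differences $\Pi_y$
define a measurement on $\bar{Q}$, in which we assign the remaining
subspace to the largest $y$. Set $W(y|E) = {\rm Tr}\, \Pi_y \bar{\rho}_E$.
Since ${\rm Prob}(y \leq E'|E) = {\rm Tr}\, F_{E'} \bar{\rho}_E$, both parts
of Eq.~(\ref{eq:window}) follow. The operator $\hat{e}_{mn}$ commutes with
every $\Pi_y$ and has norm at most one, so that
\begin{equation}
  f_{mn} \leq \sum_y \bigl| \brac{m,A} \Pi_y \hat{e}_{mn} \Pi_y
    \ketc{n,A} \bigr|
  \leq \sum_y \sqrt{W_m(y) W_n(y)}.
\label{eq:CS}
\end{equation}
This proves (I). Apart from the norm bound, we did not use the algebra in
Eq.~(\ref{eq:algebra}).

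To derive (II), we arrange for $\bar{Q}$ to hold the output $y$ together
with a maximally mixed state whose rank depends only on $y$. Let $D'_y$ be
the geometric mean of the largest and smallest $D_E$ that can produce $y$,
rounded up to an integer. For these $E$, both $D_E/D'_y$ and $D'_y/D_E$ are
at most $r+1$. For each such pair $(E,y)$, divide $[0,1]$ into $D_E$ equal
intervals $I_i$, and also into $D'_y$ equal intervals $I'_j$. Number the
intersections $I_i \cap I'_j$ of positive length from left to right, and
let $\ell(i,j)$ be this number modulo $\lceil r \rceil + 3$. Each interval
contains at most $r + 3$ intersections, and they are consecutive. Thus
$\ell(i,j)$ determines $j$ when $i$ is given, and it determines $i$ when
$j$ is given. Define
\begin{equation}
  V \ket{\psi_{E,i}} = \sum_{y,j}
    \sqrt{W(y|E)\, D_E\, |I_i \cap I'_j|}\;
    \ket{y,j}_{\bar{Q}}\, \ket{E,y,\ell(i,j)}_Q .
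\end{equation}
These vectors are normalized, and they are orthogonal because $\ell$ and
$j$ determine $i$. The dimension of $Q$ is at most $K Y (r+4)$. Soft states
with unoccupied energies may be sent to an additional orthogonal subspace
of $\bar{Q}$.

Applying $V$ to Eq.~(\ref{eq:normal}), we obtain
$\ket{n,A}_{R_0} \sum_{y,j} \ket{y,j}_{\bar{Q}} \ket{\xi_{nyj}}$, where
\begin{equation}
  \ket{\xi_{nyj}} = \sum_{E,i} \sqrt{P_n(E)\, W(y|E)\, |I_i \cap I'_j|}\;
    \ket{E,y,\ell(i,j)}_Q \ket{E,i}_{R_1}.
\end{equation}
For fixed $n$ these vectors are orthogonal, because $\ell$ and $i$
determine $j$, and their squared norms are $W_n(y)/D'_y$. There is
therefore a unitary $U_n$ on $Q R_1$ with
$U_n \ket{\xi_{nyj}} = \sqrt{W_n(y)/D'_y}\, \ket{\zeta_{yj}}$, where the
$\ket{\zeta_{yj}}$ form a fixed orthonormal set. The operators
\begin{equation}
  \hat{e}_{mn} = \sum_A \ket{m,A}\bra{n,A}_{R_0} \otimes U_m^\dagger U_n
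\label{eq:construction}
\end{equation}
satisfy Eq.~(\ref{eq:algebra}) exactly and act trivially on the microstate
label. Their matrix elements are
$\sum_{y,j} \sqrt{W_m(y) W_n(y)}/D'_y = B_{mn}(W)$. This proves (II).

Two special cases are instructive. For $q = 1$, we may use
Eq.~(\ref{eq:CS}) with the measurement of $E$ itself. The bound is attained
by Eq.~(\ref{eq:construction}) with $U_n = \mathbb{I}$, so the best
operators on the radiation alone have
\begin{equation}
  f_{mn} = \sum_E \sqrt{P(E + E_m)\, P(E + E_n)}.
\label{eq:rad-only}
\end{equation}
For a sharp mass this vanishes whenever $E_m \neq E_n$, which is the
obstruction of Ref.~\cite{N19}. For $\sigma \gg |E_m - E_n|$ it is close to
unity. The energy that $e_{mn}$ exchanges with the soft modes is now
exchanged with the radiation, and the resulting shift of $M$ is hard to
detect.

For a sharp mass, on the other hand, we have $K \leq d$, and we can apply
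(II) to the readout with a single output. We find that
$q = O(d\, e^{(E_{\rm max} - E_{\rm min})/2T_{\rm H}})$ gives $f_{mn} = 1$,
where $E_{\rm max}$ and $E_{\rm min}$ are the extreme hard mode energies.
A number of soft qubits independent of $S$ thus suffices at any one mass.
The subsystem, however, depends on $M$. The much larger cost found below is
the price of using {\it one} subsystem for all branches.

\subsubsection*{Relation to the work on entanglement spread}

Inequalities such as Eq.~(\ref{eq:rank}) underlie the results of Harrow and
Lo~\cite{HL} and of Hayden and Winter~\cite{HW}, who showed that diluting
entanglement into $N$ copies of a state requires communication of order
$\sqrt{N}$. Coudron and Harrow~\cite{CH} bounded the cost of converting one
pure state into another, from above and below, by the distance through
which the logarithms of the Schmidt coefficients must be moved. We borrow
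from these works the idea that a few qubits can move these logarithms only
a little. Our task is different, since one map must make several unknown
states indistinguishable, with no prescribed target. We also need more
precision, since the error to be computed is itself of order $1/S$ or
smaller. Statements (I) and (II) provide this by using the same overlap
$B_{mn}$ and the same range, $2 \ln q$, up to terms of order $\ln S$.

\section{Optimal Interior Operators}
\label{sec:optimal}

We measure the soft energy by $x = (E - \bar{M})/\sigma$, which lies on a
lattice of spacing $\eta = \Delta/\sigma = O(1/s)$. In this variable,
\begin{equation}
  S_{\rm bh} = S + s x + \frac{s^2 x^2}{4S},
\qquad
  P_n(x) \propto \varphi(x + \lambda_n),
\qquad
  \lambda_n = \frac{E_n}{\sigma},
\label{eq:scaled}
\end{equation}
where $\varphi(x) = e^{-x^2/2}/\sqrt{2\pi}$. The distribution is cut off at
$|x + \lambda_n| = \Lambda$, with $\Lambda = \kappa \bar{M}/\sigma$ of order
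$\sqrt{S}$.

Pairs with $E_m = E_n$ have $B_{mn} = 1$ for every readout. For any other
pair, order the labels so that $\lambda = \lambda_n - \lambda_m > 0$, and
let $\bar{\lambda} = (\lambda_m + \lambda_n)/2$. Define
\begin{equation}
  \nu = \frac{P_m + P_n}{2},
\qquad
  z(x) = \frac{P_m(x) - P_n(x)}{P_m(x) + P_n(x)}
  = \tanh \frac{\lambda (x + \bar{\lambda})}{2}.
\label{eq:z}
\end{equation}
The last equality fails only at $O(1)$ points next to the cutoff. There
$z = {\rm sgn}\, x$, and their total weight is $O(e^{-\Lambda^2/2})$.

Let ${\mathbb E}$ be the average over $\nu(x) W(y|x)$. Then
$Z = \av{z | y}$ equals $(W_m - W_n)/(W_m + W_n)$, and
$1 - B_{mn} = {\mathbb E}[1 - \sqrt{1 - Z^2}]$. Using
$u/2 \leq 1 - \sqrt{1-u} \leq (u + u^2)/2$ and Jensen's inequality, we get
\begin{equation}
  \frac{1}{2} \av{Z^2} \leq 1 - B_{mn}
  \leq \frac{1}{2} \av{Z^2} + \frac{1}{2} \av{z^4}.
\label{eq:sandwich}
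\end{equation}
Now $z - \lambda x/2$ is $O(\lambda^2)$ in $L^2(\nu)$, while
$\av{z^4} = O(\lambda^4)$ and $\av{x^2} \to 1$. It follows that, uniformly
in the readout,
\begin{equation}
  1 - B_{mn}(W) = \frac{\lambda^2}{8} \bigl[ 1 - v(W) + o(1) \bigr],
\qquad
  v(W) = \min_{\hat{x}} \av{\bigl( x - \hat{x}(y) \bigr)^2}.
\label{eq:mmse}
\end{equation}

We are thus led to a classical question. A Gaussian variable $x$ is
reported through a readout, and each output confines $x$ to an interval of
length $w = 2 \ln q/s$. How large can the mean square error $v$ of the best
estimate of $x$ be?%
\footnote{The quantity $1 - v$ is the Fisher information of the output
 about a shift of $x$. Minimizing Fisher information with bounded additive
 noise has been studied as a privacy problem; see, e.g., Ref.~\cite{FS}.
 Here the readout is arbitrary, and the randomness of $x$ itself is
 essential.}

\subsubsection*{The scaling function}

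The answer is expressed through a periodic function $h$, which will turn
out to be the size of the estimation error at the point $x$. For $w > 0$,
let
\begin{equation}
  \Sigma_{\rm e}(x) = \sum_{j\ {\rm even}} \varphi(x + jw),
\quad
  \Sigma_{\rm o}(x) = \sum_{j\ {\rm odd}} \varphi(x + jw),
\quad
  h_*(x) = \frac{w\, \Sigma_{\rm o}}{\Sigma_{\rm e} + \Sigma_{\rm o}}.
\end{equation}
Poisson summation gives
$\Sigma_{\rm e} + \Sigma_{\rm o} = \vartheta_3(\pi x/w)/w$ and
$\Sigma_{\rm e} - \Sigma_{\rm o} = \vartheta_2(\pi x/w)/w$, where the Jacobi
theta functions have nome $e^{-2\pi^2/w^2}$. In terms of the elliptic
modulus $k$ and the quarter period ${\bf K}$ for this nome~\cite{DLMF},
\begin{equation}
  h_*(x) = \frac{w}{2} \left[ 1 -
    \frac{\vartheta_2(\pi x/w)}{\vartheta_3(\pi x/w)} \right]
  = \frac{w}{2} \left[ 1 - \sqrt{k}\;
    {\rm sn}\Bigl( {\bf K} - \frac{2 {\bf K} x}{w} \Bigr) \right].
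\label{eq:h-star}
\end{equation}
We define $h$ on the real line by
\begin{equation}
  h(x) = \max\{ x, h_*(x) \} \;\; \mbox{for } 0 \leq x \leq \frac{w}{2},
\qquad
  h(-x) = h(x),
\qquad
  h(x + w) = w - h(x).
\label{eq:h}
\end{equation}

On $[0,{\bf K}]$, the function ${\rm sn}$ is increasing and obeys
${\rm sn}'' = -{\rm sn}\, (1 + k^2 - 2 k^2 {\rm sn}^2) \leq 0$. Hence $h_*$
is positive, increasing, and convex on $[0,w/2]$, with $h_*(w/2) = w/2$.
At a point where $h_*(x) > x$, convexity gives
$0 \leq h_*'(x) \leq [w/2 - h_*(x)]/[w/2 - x] < 1$. The function $h$ is
therefore continuous, with
\begin{equation}
  |h(x) - h(x')| \leq |x - x'|,
\qquad
  h_* \leq h \leq \frac{w}{2} \;\; \mbox{on } [0, w/2].
\label{eq:Lip}
\end{equation}

The scaling function is
\begin{equation}
  J(w) = 1 - \int_{-\infty}^\infty \varphi(x)\, h(x)^2\, dx,
\qquad
  J(0) = 1.
\label{eq:J}
\end{equation}
It is continuous for $w \geq 0$, since $h$ depends continuously on $w$ and
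$0 < h < w$. To evaluate it, fold the integral onto $[0,w]$ and use
\begin{equation}
  \Sigma_{\rm e} h^2 + \Sigma_{\rm o} (w-h)^2
  = \frac{w^2 \Sigma_{\rm e} \Sigma_{\rm o}}
    {\Sigma_{\rm e} + \Sigma_{\rm o}}
  + (\Sigma_{\rm e} + \Sigma_{\rm o}) (h - h_*)^2 .
\label{eq:square}
\end{equation}
With $u_+ = \max\{u,0\}$, the result is
\begin{equation}
  J(w) = 1 - \frac{w^2}{4}
  + \frac{w^2}{4\pi} \int_0^\pi \frac{\vartheta_2(u)^2}{\vartheta_3(u)}\, du
  - \frac{2}{w} \int_0^{w/2} \vartheta_3\Bigl( \frac{\pi x}{w} \Bigr)
    \bigl( x - h_*(x) \bigr)_+^2\, dx .
\label{eq:J-explicit}
\end{equation}
By convexity, the last term is absent exactly when
$h_*'(w/2) = (\pi/2) \vartheta_2(0) \vartheta_3(0) \leq 1$. The leading
terms of the theta series put this threshold at $w \simeq 2.06$. For small
$w$,
\begin{equation}
  J(w) = 1 - \frac{w^2}{4} + \frac{w^2}{2} e^{-\pi^2/w^2} [1 + o(1)].
\end{equation}
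Equation~(\ref{eq:square}) also shows that replacing $h$ by the distance
from $x$ to $2w\mathbb{Z}$ cannot lower the integral in Eq.~(\ref{eq:J}).
This distance is at most $|x|$, and is smaller for $|x| > w$. Thus
$0 < J(w) < 1$ for all $w > 0$.

\subsubsection*{Operators using of order $\sqrt{S}$ soft qubits}

Suppose that $2 \ln q/s \to w$. We will show that all candidate operators
obey
\begin{equation}
  1 - f_{mn} \geq \frac{(E_m - E_n)^2}{8 \sigma^2} \bigl[ J(w) + o(1) \bigr],
\label{eq:pair}
\end{equation}
and that one set of operators attains equality for all pairs. In both
directions we use the fact that, for $|x| \leq S^{1/8}$, the quadratic term
of $S_{\rm bh}$ in Eq.~(\ref{eq:scaled}) is $o(s)$, while the region
$|x| > S^{1/8}$ has a weight smaller than any power of $1/S$.

For the bound, take the readout provided by (I), fix $w' > w$, and let $h$
be the function for width $w'$. By Eq.~(\ref{eq:window}), we have
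$y \leq x \leq y + w'$ except with a probability smaller than any power of
$1/S$. Use the estimate $\hat{x}(y) = y + h(y)$. For
$y \leq x \leq y + w'$, Eqs.~(\ref{eq:h},~\ref{eq:Lip}) give
\begin{align}
  \hat{x} - x &= h(y) - (x - y) \leq h(x),
\nonumber\\
  x - \hat{x} &= h(y + w') - (y + w' - x) \leq h(x).
\end{align}
The exceptional events contribute $o(1)$ to the mean square error, because
$|x - \hat{x}| = O(\sqrt{S})$ always. Therefore
$v(W) \leq \av{h^2} + o(1) = 1 - J(w') + o(1)$. Inserting this in
Eq.~(\ref{eq:mmse}) and letting $w' \to w$ proves Eq.~(\ref{eq:pair}).

For the construction, the case $w = 0$ is settled by
Eq.~(\ref{eq:rad-only}), which corresponds to $y = x$ and $v = 0$. For
$w > 0$, we first build a readout whose error at $x$ is exactly $h(x)$.
Each output will be a {\it link} between two points $u < u'$ with
\begin{equation}
  u' - u = h(u) + h(u') \leq w,
\label{eq:link}
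\end{equation}
and it will carry a strength $\mu \geq 0$. We require the strengths of the
links ending at $u$ to add up to $\varphi(u) h(u)$. The point $u$ then
outputs a given link with probability $\mu/[\varphi(u) h(u)]$. Under the
Gaussian weight $\varphi$, the two ends of a link have conditional
probabilities proportional to $1/h(u)$ and $1/h(u')$. The conditional mean
is thus $u + h(u) = u' - h(u')$, and the errors are $h(u)$ and $h(u')$, as
desired.

It remains to find the strengths. We do this separately on each set
$\{ \pm x_0 + jw : j \in \mathbb{Z} \}$ with $0 < x_0 < w/2$. Its positive
points form two chains $t + jw$ ($j \geq 0$), starting at $t = x_0$ and
$t = w - x_0$. For either chain, define
\begin{equation}
  m_j = \varphi(t + jw)\, h(t + jw),
\qquad
  \mu_j(t) = m_j - m_{j+1} + m_{j+2} - \cdots .
\end{equation}
We use the following links:
\begin{itemize}
\item $t + jw$ with $t + (j+1)w$, for $j \geq 0$, with strength
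 $\mu_{j+1}(t)$, together with the reflections of these links;
\item $-x_0$ with $w - x_0$, and $x_0 - w$ with $x_0$, each with strength
 $\mu_0(w - x_0)$;
\item $-x_0$ with $x_0$, with strength $\mu_0(x_0) - \mu_0(w - x_0)$.
\end{itemize}
Since $\mu_j + \mu_{j+1} = m_j$, the strengths add up correctly at every
point. Links of the first two kinds have length $w$ and satisfy
Eq.~(\ref{eq:link}) by Eq.~(\ref{eq:h}). For the third kind, collecting
terms gives
\begin{equation}
  \mu_0(x_0) - \mu_0(w - x_0)
  = h \Sigma_{\rm e} - (w - h) \Sigma_{\rm o}
  = (\Sigma_{\rm e} + \Sigma_{\rm o}) (h - h_*) \geq 0,
\end{equation}
with all functions evaluated at $x_0$. This is nonzero only if
$h(x_0) = x_0$, in which case Eq.~(\ref{eq:link}) again holds.

We must also check that $\mu_j(t) \geq 0$ for $j \geq 0$. Along a chain,
$h$ alternates between $h(x_0)$ and $w - h(x_0)$, so $\mu_j$ is an affine
function of the number $h(x_0)$. By Eq.~(\ref{eq:Lip}), it is enough to
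check the two values $w/2$ and $h_*(x_0)$. At the first, $\mu_j$ is an
alternating sum of decreasing positive terms. At the second, extend the
chain to all integers $j$. The differences $m_{j+2l} - m_{j+2l+1}$, with
$l \in \mathbb{Z}$, then sum to zero by the definition of $h_*$. The ratio
$m_{j+2l}/m_{j+2l+1}$ increases with $l$, because $\varphi(u)/\varphi(u+w)$
increases with $u$. The differences thus change sign once, from negative to
positive, and their sum over $l \geq 0$, which is $\mu_j$, is nonnegative.

We now place this readout on the lattice. Fix $0 < w' < w$ and apply the
construction with the width taken to be the multiple of $\eta$ nearest to
$w'$, so that links join lattice points. Lattice points at multiples of
half this width, and those with $|x| > S^{1/8}$, simply output their own
value; their total weight tends to zero. Under the centered Gaussian
weight, the mean square error tends to
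$\int \varphi h^2\, dx = 1 - J(w')$. The same is true under $\nu$, since
the two weights differ by $O(1/s)$ in total variation and the error of the
best estimate never exceeds the width. The readout has $Y = O(K)$ outputs
and satisfies the hypothesis of (II) with $2 \ln r = s [w' + o(1)]$. Since
$w' < w$ and $K = O(S)$, the split it requires has dimension less than $q$
for large $S$. Letting $w' \to w$ shows that Eq.~(\ref{eq:pair}) is
attained.

Summing over pairs as in Eq.~(\ref{eq:eps}), we arrive at
Eq.~(\ref{eq:main-1}), with
\begin{equation}
  C = \frac{1}{2 T_{\rm H}^2} \sum_{m,n} p_m p_n (E_m - E_n)^2 .
\end{equation}

\subsubsection*{Operators of higher accuracy}

We turn to Eq.~(\ref{eq:main-2}), in which $x_q \geq 0$ is defined by
\begin{equation}
  s x_q + \frac{s^2 x_q^2}{4S} = 2 \ln q .
\label{eq:xq}
\end{equation}
Since $x_q \leq 2 \ln q/s$, we can choose $c$ so that $\ln q \leq cS$
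implies $x_q \leq \Lambda/2$ and $x_q^2 \leq \gamma_0 S/2$. The second
condition makes the statistical corrections of
Section~\ref{sec:framework} negligible. We will use repeatedly that the
slope of $S_{\rm bh}$ in $x$ is at least $s$ for $x \geq 0$ and at most $s$
for $x \leq 0$. Implied constants depend only on the fixed parameters of
the model.

For the lower bound, take the readout in (I) and set
\begin{equation}
  \alpha(y) = \Bigl( \tanh \frac{\lambda (y + \bar{\lambda})}{2} \Bigr)_+ .
\end{equation}
Because $y \leq x$ with certainty, $z(x) \geq \alpha(y)$ whenever
$\alpha(y) > 0$. Hence
\begin{equation}
  \av{Z^2} \geq \av{2 \alpha Z - \alpha^2} = \av{2 \alpha z - \alpha^2}
  \geq \av{\alpha^2} \geq \alpha(1)^2\, {\rm Prob}(y > 1).
\end{equation}
For $x_q + 3 \leq x \leq x_q + 4$, Eq.~(\ref{eq:window}) gives
${\rm Prob}(y \leq 1 | x) \leq K e^{-2s + O(1)} \leq 1/2$. This interval
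has weight $e^{-x_q^2/2 + O(1 + x_q)}$, and $\alpha(1)$ is of order $1/s$.
By Eq.~(\ref{eq:sandwich}), all candidate operators therefore have
\begin{equation}
  1 - f_{mn} \geq \frac{1}{s^2}\, e^{-x_q^2/2 - O(1 + x_q)}
  \qquad (E_m \neq E_n).
\label{eq:tail-lower}
\end{equation}

For the upper bound, the readout made of links is not enough, since it
hides the shift of $x$ only to first order in $\lambda$. We instead hide it
completely, except in the tails. Let $b > 1$ be a constant to be fixed
shortly. If $x_q \leq 2b + 2$, the radiation alone gives
$1 - f_{mn} = O(1/s^2)$, which suffices. Otherwise, let $X = x_q - b - 1$.
Points with $|x| > X$ output their own value. All other points output a
sign, with probabilities $W(\pm|x) = [1 \pm g(x)]/2$, where
\begin{equation}
  g(x) = \begin{cases}
    \mbox{a polynomial of degree less than } d' & |x| \leq 1, \\
    0 & 1 < |x| \leq b, \\
    {\rm sgn}\, x & b < |x| \leq X.
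  \end{cases}
\end{equation}
Here, $d'$ is the number of distinct values of $\lambda_n$. We choose the
polynomial so that $W_n(+) = W_n(-)$ for every $n$, that is,
\begin{equation}
  \eta \sum_{|x| \leq X} \varphi(x)\, g(x)\, e^{-\lambda_n x} = 0 .
\label{eq:balance}
\end{equation}

To see that this is possible with $|g| \leq 1$, take divided differences of
Eq.~(\ref{eq:balance}) in the distinct $\lambda_n$. This replaces
$e^{-\lambda_n x}$ by functions of the form $(-x)^l e^{-\lambda' x}/l!$ for
$l = 0, \dots, d'-1$, where $\lambda'$ depends on $x$ and $l$ but lies
within the range of the $\lambda_n$. As $S \to \infty$, the matrix
multiplying the coefficients of the polynomial tends to
$[(-1)^l/l!] \int_{-1}^1 \varphi(x)\, x^{j+l} dx$. Up to the row factors
this is a Gram matrix, so it is invertible. The inhomogeneous terms are
bounded by $\eta \sum_{|x| > b} \varphi(x) |x|^l e^{|x|}$, which is as
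small as we wish for large $b$, uniformly in $S$ and $X$. A sufficiently
large constant $b$ thus gives $|g| \leq 1$. We also take $b$ large enough
that the tail weights $\tau_n = \sum_{|x| > X} P_n(x)$ are below $1/2$.

The output $+$ comes only from $[-b, X]$, and the output $-$ only from
$[-X, b]$. On either interval, $S_{\rm bh}$ varies by at most
$2 \ln q - s + O(1)$. Statement (II) then applies with
$r = q\, e^{-s/2 + O(1)}$. Since $\ln q \geq s$ and $Y = O(K)$, the split
has dimension less than $q$ for large $S$. Using
$W_n(\pm) = (1 - \tau_n)/2$, we find
\begin{align}
  1 - B_{mn}
  &= \sum_{|x| > X} \nu \bigl( 1 - \sqrt{1 - z^2} \bigr)
    + \frac{1}{2} \bigl( \sqrt{1 - \tau_m} - \sqrt{1 - \tau_n} \bigr)^2
\nonumber\\
  &\leq \sum_{|x| > X} \nu z^2 + \frac{(\tau_m - \tau_n)^2}{4}
  \leq 2 \sum_{|x| > X} \nu z^2
  \leq \frac{1}{s^2}\, e^{-x_q^2/2 + O(1 + x_q)}.
\end{align}
The second inequality follows from
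$\tau_m - \tau_n = 2 \sum_{|x| > X} \nu z$ and the Cauchy-Schwarz
inequality, and the last one from Eq.~(\ref{eq:z}). Together with
Eq.~(\ref{eq:tail-lower}), this proves Eq.~(\ref{eq:main-2}).

For $\sqrt{S} \ll \ln q \ll S$ we have $x_q \simeq 2 \ln q/s$. The support
needed for an error $\epsilon$ is then
\begin{equation}
  \ln q = [1 + o(1)]\, s\, \sqrt{\frac{1}{2} \ln \frac{1}{s^2 \epsilon}} .
\end{equation}
Equation~(\ref{eq:main-2}) also shows that $\ln q = o(S)$ implies
$\epsilon(q) \geq e^{-o(S)}$, while a fixed positive $\ln q/S$ makes
$\epsilon(q)$ exponentially small in $S$.

\subsubsection*{Relation to entanglement wedge reconstruction and islands}

References~\cite{N19,LN} reconcile the need for soft modes with
entanglement wedge reconstruction by invoking time evolution:\ the
radiation describes an effective theory that could have been erected a
scrambling time earlier. Equation~(\ref{eq:rad-only}) shows that, for the
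vacuum states considered here, the radiation also represents the mirror
modes of the present time, to leading order in $1/S$. This requires no time
evolution. It says nothing about recovering an object that has just been
thrown in, which is not part of our problem.

Constructions on the radiation based on the Petz
map~\cite{PSSY,Vardian} provide particular operators, and the general lower
bounds of Ref.~\cite{HP} on reconstruction errors are nonperturbatively
small. The error found here is perturbative and applies to every operator.
It does not conflict with the claim that suitably dressed island operators
can be reconstructed to all orders~\cite{ACMP}. The operators $e_{mn}$
change the energy of the black hole at a fixed energy of the radiation. We
interpret them as having a gravitational dressing that leaves the island,
for which Ref.~\cite{ACMP} expects reconstruction to fail beyond leading
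order. In this interpretation, Eqs.~(\ref{eq:main-1},~\ref{eq:main-2}) give
the size of the failure and the number of black hole qubits needed to
repair it.

That conservation laws limit the recovery of information from radiation is
known from studies of the Hayden-Preskill protocol~\cite{NWK,TS}, and the
overlap in Eq.~(\ref{eq:rad-only}) is of a type familiar from the theory of
quantum reference frames~\cite{BRS}. These ideas account for the form of
the answer at $q = 1$. The dependence on $q$, which is our main result, has
a further origin:\ the conserved energy controls the {\it dimension} of the
black hole Hilbert space. Without this, $O(\ln S)$ qubits would remove the
error entirely, as (II) with $r = 1$ shows.

\section{Conclusions and Discussion}
\label{sec:concl}

We have found the optimal accuracy with which the interior operators of an
old black hole can be represented on the radiation and a given number of
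soft qubits. The radiation alone gives the error $C/4s^2$. With the
semiclassical estimate in Eq.~(\ref{eq:s-estimate}), this is
$C S/[2\chi (S_0^2 - S^2)]$. The error begins to fall when $\ln q$ reaches
the scale of the fluctuations of the horizon entropy. It then follows
$J(w)$, and eventually the probability that the entropy exceeds its central
value by $2 \ln q$. The conclusion of Ref.~\cite{N19} that soft modes are
indispensable is thus too strong at leading order. At exponential accuracy
it can be strengthened, since a finite fraction of them is then needed.

Reference~\cite{N19} conjectured that semiclassical physics requires
operators defined globally over microstates. Our analysis shows what this
requirement costs once it is extended across the masses present in an
evaporating state. At a single mass, a bounded number of soft qubits gives
exponential accuracy. A single subsystem that gives such accuracy for the
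whole superposition must contain of order $S$ qubits. No compromise on the
algebra is involved, as Eq.~(\ref{eq:algebra}) holds exactly. Our operators
do, however, cover only the $L$ microstates allowed by
Eq.~(\ref{eq:old}), and not all $e^{S_{\rm bh} + S_{\rm rad}}$ states
considered in Ref.~\cite{N19}.

The results rest on the random coefficients and the mass distribution
assumed in Section~\ref{sec:framework}, which we have not derived from a
microscopic theory. In particular, the exponent in Eq.~(\ref{eq:main-2})
for $\ln q$ of order $S$ probes the far tail of $P(M)$, where a real black
hole need not be Gaussian. Statements (I) and (II) hold for any $P$ and
give the classical problem to be solved in that case. Their derivations
also allow the sectors to carry further labels, such as angular momentum,
once they are ordered by dimension. We have not solved the resulting
problem, nor have we treated the vicinity of the Page time, where young and
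old branches coexist. We expect fluctuations of the horizon area to set the
required support there as well.

\end{document}
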